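\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{xcolor}
\usepackage{hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true,citecolor=darkblue,linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\zz}{\mathbb Z}
\newcommand{\zb}{\overline{\mathbb Z}}
\newcommand{\qb}{{\boldsymbol q}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\PP}{\operatorname{PP}}
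\newcommand{\rK}{\mathrm K}
\newcommand{\rF}{\mathrm F}
\newcommand{\SP}{\textup{\#P}}

\title[A short proof of multivariate correlation inequalities]
{A short proof of multivariate correlation inequalities for $P$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak generalized Fishburn's inequality to a coefficientwise inequality
for generating functions of $P$-partitions, by means of a multivariate
Ahlswede--Daykin inequality. We prove their theorem directly from the
definitions, in about a page. Among the pairs of $P$-partitions with a given
pointwise maximum and minimum, we sort one pair and make the same exchanges in
all the others. This injection also proves the multivariate
Daykin--Daykin--Paterson and cross-product inequalities for $P$-partitions.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two order-preserving maps on a poset can always be \emph{sorted}, that is,
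replaced by their pointwise maximum and minimum. Many correlation inequalities
would be obvious if sorting were injective. It is not, and poset theory and
algebraic combinatorics have each found a way around this difficulty.

Here is a shorter way. Among the pairs with the same maximum and minimum,
choose one, and record the set $U$ of elements at which sorting exchanges its two
values. Then exchange the values on this same set $U$ in every one of these pairs.
Injectivity is now automatic, and two chains of inequalities show that the new
maps preserve order. This proves the main results of Chan and Pak
\cite[Thms~4.9 and~4.10]{CP23}, stated below as Theorem~\ref{t:main}, in full
generality.\footnote{References to \cite{CP23} follow the numbering of the arXiv
version of December 2022.}

\subsection*{Poset theoretic perspective}
The standard remedy in this area is the \defn{Ahlswede--Daykin {\rm (AD)}
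inequality} \cite{AD78}, which Fishburn \cite{Fis84} used to prove his inequality
for linear extensions of order ideals. Building on Bj\"orner \cite{Bjo11} and
Christofides \cite{Chr09}, Chan and Pak established a multivariate AD inequality
and deduced Theorem~\ref{t:main} from it. They group pairs by their meet and join,
reduce to a Boolean lattice, apply the AD inequality to four auxiliary functions,
and take a square root. We keep the grouping and need none of the later steps.

There are also combinatorial arguments for related unweighted inequalities, due
to Daykin--Daykin--Paterson \cite{DDP84}, Brightwell \cite{Bri90}, and
Brightwell--Trotter \cite{BT02}. For recent work on the AD inequality, including
the equality cases of the generalized Fishburn inequality, see \cite{CCPS26,CP26}.

\subsection*{Algebraic combinatorics perspective}
Here the remedy is the \defn{cell transfer} of Lam and Pylyavskyy
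\cite[\S3]{LP07}, the closest predecessor of our proof. It also exchanges the
values of two maps on a subset, but finds this subset separately for each pair.
One first builds an admissible subset out of connected components, then shows that
admissible subsets are closed under intersection, and finally proves that the
exchange on the smallest one is injective. The choice of a reference pair makes
these constructions unnecessary. In particular, we use no graph, no induction and
no minimality argument. The relation to Sheffield's \defn{cluster swapping}
\cite{She05} is explained in~\S\ref{ss:finrem-credit}.

\subsection*{Paper structure}
Section~\ref{s:notation} fixes the notation. Sections~\ref{s:LE} and~\ref{s:PP}
state the inequalities, from the least general to the most general. The whole
proof consists of Lemma~\ref{l:exchange} and~\S\ref{ss:proof-main}. What follows it
is not needed for the main theorem: we describe the difference of the two sides
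in~\S\ref{ss:proof-defect}, derive the other applications in \cite{CP23} in
Section~\ref{s:other}, and make final remarks in Section~\ref{s:finrem}.

\section{Background, definitions and notation}\label{s:notation}

\subsection{Basic notation}
For polynomials $F$ and $G$, the inequality $F\geqslant G$ means that no
coefficient of $F-G$ is negative. We write $X-Y$ for the difference of sets, and
$\zb$ for the chain $\zz\cup\{-\infty,+\infty\}$. The pointwise maximum and
minimum of maps $S,T:X\to\zb$ are denoted by $S\vee T$ and $S\wedge T$.

\subsection{Posets}
Let $\cP=(X,\prec)$ be a finite poset. Subsets of $X$ carry the induced order.
A \defn{lower ideal} is a subset closed under passing to smaller elements, and an
\defn{upper ideal} is one closed under passing to larger elements. A map $S$ is
\defn{order-preserving} if $S(x)\le S(y)$ whenever $x\prec y$.

\begin{conv}\label{conv}
Throughout, $A,B$ are lower ideals and $C,D$ are upper ideals of $\cP$, with
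$A\cap C=B\cap D=\varnothing$. We put
\[
V\,:=\,(A\cap B)\cup(C\cup D),\qquad W\,:=\,(A\cup B)\cup(C\cap D).
\]
In each of these two unions, the first term is a lower ideal, the second is an
upper ideal, and the two terms are disjoint.
\end{conv}

\subsection{Linear extensions and $P$-partitions}
Let $Y\subseteq X$. Write $e(Y)$ for the number of \defn{linear extensions}
of~$Y$, i.e.\ of order-preserving bijections $Y\to\{1,\dots,|Y|\}$, and put
$f(Y):=e(Y)/|Y|!$.

For an integer $t\ge0$, let $\PP(Y,t)$ be the set of order-preserving maps
$Y\to\{0,\dots,t\}$, called \defn{$P$-partitions}. Take variables $q_x$, $z_i$
and $w_{x,i}$, where $x\in X$ and $0\le i\le t$, and define
\[
\Omega_\qb(Y,t):=\sum_{S}\prod_{x\in Y}q_x^{S(x)},\qquad
\rK_\bz(Y,t):=\sum_{S}\prod_{x\in Y}z_{S(x)},\qquad
\rF_\bw(Y,t):=\sum_{S}\prod_{x\in Y}w_{x,S(x)},
\]
with all sums over $S\in\PP(Y,t)$. The first two are the generating functions
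studied in \cite{CP23}.

\section{Linear extensions}\label{s:LE}

The first inequality involves no weights.

\begin{thm}[\defn{generalized Fishburn inequality} {\cite[Thm~3.4]{CP23}}]
\label{t:LE}
Under Convention~\ref{conv}, we have:
\begin{equation}\label{eq:LE}
f(X-V)\cdot f(X-W)\ \ge\ f(X-A-C)\cdot f(X-B-D).
\end{equation}
\end{thm}

For $A=B=\varnothing$, this is \defn{Fishburn's inequality}
$f(I\cap J)\,f(I\cup J)\ge f(I)\,f(J)$ for the lower ideals $I=X-C$ and $J=X-D$.
By inclusion-exclusion, both sides of \eqref{eq:LE} involve the same number of
elements, which we denote by
\[
m\,:=\,|X-V|+|X-W|\,=\,|X-A-C|+|X-B-D|.
\]

\section{$P$-partitions}\label{s:PP}

\subsection{Main results}
Our goal is the following theorem.

\begin{thm}[Chan--Pak {\cite[Thms~4.9 and~4.10]{CP23}}]\label{t:main}
Under Convention~\ref{conv}, for every integer $t\ge0$ we have:
\begin{align}
\Omega_\qb(X-V,t)\cdot\Omega_\qb(X-W,t)\ &\geqslant\
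\Omega_\qb(X-A-C,t)\cdot\Omega_\qb(X-B-D,t),\label{eq:main-Om}\\
\rK_\bz(X-V,t)\cdot\rK_\bz(X-W,t)\ &\geqslant\
\rK_\bz(X-A-C,t)\cdot\rK_\bz(X-B-D,t).\label{eq:main-K}
\end{align}
\end{thm}

\begin{proof}[Proof of \eqref{eq:main-K} $\Longrightarrow$ \eqref{eq:LE}]
Take $t=m$. If $|Y|+|Z|=m$, then the coefficient of $z_1\cdots z_m$ in
$\rK_\bz(Y,m)\cdot\rK_\bz(Z,m)$ is
\begin{equation}\label{eq:standard}
\binom{m}{|Y|}\,e(Y)\,e(Z)\ =\ m!\,f(Y)\,f(Z).
\end{equation}
Now compare these coefficients on the two sides of \eqref{eq:main-K}.
\end{proof}

\subsection{A common refinement}
We prove both inequalities at once, in the following form.

\begin{thm}\label{t:F}
Under Convention~\ref{conv}, for every integer $t\ge0$ we have:
\begin{equation}\label{eq:F}
\rF_\bw(X-V,t)\cdot\rF_\bw(X-W,t)\ \geqslant\
\rF_\bw(X-A-C,t)\cdot\rF_\bw(X-B-D,t).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:F} $\Longrightarrow$ Theorem~\ref{t:main}]
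The substitution $w_{x,i}\gets q_x^{\,i}$ gives \eqref{eq:main-Om}, and
$w_{x,i}\gets z_i$ gives \eqref{eq:main-K}.
\end{proof}

\section{The exchange lemma}\label{s:exchange}

The \defn{profile} of a pair of maps $S,T:X\to\zb$ assigns to each $x\in X$ the
multiset $\{S(x),T(x)\}$. For $U\subseteq X$, let $\sigma_U(S,T)$ be the pair
obtained by exchanging $S(x)$ and $T(x)$ at every $x\in U$. Clearly, $\sigma_U$ is
an involution which preserves profiles.

\begin{lemma}[\defn{exchange lemma}]\label{l:exchange}
Let $(S_0,T_0)$ and $(S,T)$ be pairs of order-preserving maps $X\to\zb$ with the
same profile, and let
\begin{equation}\label{eq:U}
U\,:=\,\{x\in X\,:\,S_0(x)<T_0(x)\}.
\end{equation}
Then $(S',T'):=\sigma_U(S,T)$ is also a pair of order-preserving maps.
\end{lemma}

\begin{proof}
Let $x\prec y$. We need $S'(x)\le S'(y)$ and $T'(x)\le T'(y)$. If $U$ contains
both or neither of $x$ and $y$, these are the inequalities $S(x)\le S(y)$ and
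$T(x)\le T(y)$, in some order. Otherwise, we have:
\begin{align*}
S_0(x)\,<\,T_0(x)\,&\le\,T_0(y)\,\le\,S_0(y)\qquad\text{if \ $x\in U$, $y\notin U$},\\
T_0(x)\,\le\,S_0(x)\,&\le\,S_0(y)\,<\,T_0(y)\qquad\text{if \ $x\notin U$, $y\in U$}.
\end{align*}
In either case, each value of the profile at $x$ is at most each value at~$y$.
Since $(S',T')$ has this profile, both inequalities hold.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:F}}\label{ss:proof-main}
For a lower ideal $I$ and an upper ideal $J$ disjoint from it, let $\cM(I,J)$ be
the set of order-preserving maps $X\to\{-\infty,0,1,\dots,t,+\infty\}$ which equal
$-\infty$ exactly on $I$ and $+\infty$ exactly on~$J$. Since $I$ is a lower ideal
and $J$ is an upper ideal, extending a $P$-partition of $X-I-J$ by these infinite
values preserves order. This identifies $\PP(X-I-J,t)$ with $\cM(I,J)$. Put
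\[
\cG\,:=\,\cM(A,C)\times\cM(B,D),\qquad
\cH\,:=\,\cM(A\cap B,\,C\cup D)\times\cM(A\cup B,\,C\cap D).
\]
Give a pair $(S,T)$ the weight $\prod_{x\in X}w_{x,S(x)}\,w_{x,T(x)}$, where
$w_{x,\pm\infty}:=1$. The left side of \eqref{eq:F} is the total weight of $\cH$,
and the right side is the total weight of~$\cG$. The weight of a pair depends only
on its profile, so it suffices to find an injection $\Phi:\cG\to\cH$ which
preserves profiles.

For each profile occurring in $\cG$, choose one pair $(S_0,T_0)\in\cG$ with this
profile, and define $U$ by~\eqref{eq:U}. For all $(S,T)\in\cG$ with this profile, let
\[
\Phi(S,T)\,:=\,\sigma_U(S,T).
\]
The map $\Phi$ preserves profiles, and on pairs with a given profile it is the
restriction of a single involution. Hence $\Phi$ is injective.

It remains to check that $\Phi(S,T)\in\cH$. Both of its maps are order-preserving
by Lemma~\ref{l:exchange}. The values $-\infty$ and $+\infty$ occupy the same
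positions in $(S,T)$ as in $(S_0,T_0)$, since both pairs lie in~$\cG$. Therefore,
they occupy the same positions in $\sigma_U(S,T)$ as in
\[
\sigma_U(S_0,T_0)\,=\,(S_0\vee T_0,\ S_0\wedge T_0).
\]
Now $S_0\vee T_0$ equals $-\infty$ exactly on $A\cap B$ and $+\infty$ exactly on
$C\cup D$, while $S_0\wedge T_0$ equals $-\infty$ exactly on $A\cup B$ and $+\infty$
exactly on $C\cap D$. Thus $\Phi(S,T)\in\cH$. \qed

\begin{ex}
Let $X=\{u,v,y\}$ with relations $u\prec y$ and $v\prec y$. Take $A=\{u\}$,
$B=\{v\}$, $C=D=\varnothing$ and $t=3$. Write a pair as a matrix with rows $S,T$
and columns $u,v,y$. The two pairs on the left below have the same profile, so
sorting would give them the same image. Choosing the first as $(S_0,T_0)$, we get
$U=\{u,y\}$, and $\Phi$ acts by
\begin{align*}
\begin{pmatrix}-\infty&1&2\\0&-\infty&3\end{pmatrix}\ &\longmapsto\
\begin{pmatrix}0&1&3\\-\infty&-\infty&2\end{pmatrix},\\
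\begin{pmatrix}-\infty&1&3\\0&-\infty&2\end{pmatrix}\ &\longmapsto\
\begin{pmatrix}0&1&2\\-\infty&-\infty&3\end{pmatrix}.
\end{align*}
\end{ex}

\subsection{The difference of the two sides}\label{ss:proof-defect}
Chan and Pak ask in \cite[\S11.2]{CP23} for a direct proof of \eqref{eq:LE} which
gives a combinatorial interpretation of the difference. The image of $\Phi$
provides one.

\begin{cor}\label{c:defect}
The difference of the two sides of \eqref{eq:F} is the total weight of the pairs
in $\cH$ whose profile does not occur in~$\cG$. Moreover, the function
\begin{equation}\label{eq:defect}
m!\,\bigl[f(X-V)\,f(X-W)\,-\,f(X-A-C)\,f(X-B-D)\bigr]
\end{equation}
of $(\cP,A,B,C,D)$ is in $\SP$.
\end{cor}

\begin{proof}
Suppose $(S,T)\in\cH$ has the profile of a chosen pair $(S_0,T_0)\in\cG$. The maps
in $\sigma_U(S,T)$ are order-preserving by Lemma~\ref{l:exchange}. The infinite
values are placed in $(S,T)$ as in $\sigma_U(S_0,T_0)\in\cH$, so they are placed in
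$\sigma_U(S,T)$ as in $(S_0,T_0)$. Thus $\sigma_U(S,T)$ lies in $\cG$, and $\Phi$
sends it to $(S,T)$. This proves the first claim.

Take $t=m$. By the first claim and \eqref{eq:standard}, the number
\eqref{eq:defect} counts pairs $(S,T)\in\cH$ whose finite entries are
$1,\dots,m$, each used once, and such that $\sigma_Z(S,T)\notin\cG$ for all
$Z\subseteq X$. Encode $Z$ by one Boolean variable for each element of~$X$. The
condition $\sigma_Z(S,T)\in\cG$ consists of a constraint on one variable for each
$x\in X$, and a constraint on two variables for each relation $x\prec y$. This is
an instance of 2SAT, whose satisfiability can be decided in polynomial time
\cite{APT79}.
\end{proof}

\section{Schur, Daykin--Daykin--Paterson and cross-product inequalities}
\label{s:other}

The multivariate AD inequality has three more applications in \cite{CP23}. We show
that the same injection gives all of them.

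\subsection{Difference constraints}
Let $Y$ be a finite set. Fix a system of inequalities of the form
$S(u)\le S(v)+c$, where $u,v\in Y$ and $c\in\zz$, with the rule
$\pm\infty+c=\pm\infty$. For $g,h:Y\to\zb$, let $\cL[g,h]$ be the set of solutions
$S:Y\to\zb$ such that $g\le S\le h$.

\begin{prop}\label{p:box}
For all $g_1,h_1,g_2,h_2:Y\to\zb$, there is a profile-preserving injection
\[
\cL[g_1,h_1]\times\cL[g_2,h_2]\ \longrightarrow\
\cL[g_1\vee g_2,\,h_1\vee h_2]\times\cL[g_1\wedge g_2,\,h_1\wedge h_2].
\]
\end{prop}

\begin{proof}
As before, choose a pair $(S_0,T_0)$ for each profile in the domain, let $U$ be the
set where $S_0<T_0$, and send each $(S,T)$ with this profile to
$(S',T'):=\sigma_U(S,T)$. This map is injective and preserves profiles.

Consider an inequality $S(u)\le S(v)+c$ of the system. If $U$ contains both or
neither of $u$ and $v$, then $S'$ and $T'$ inherit it from $S$ and~$T$. Otherwise,
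\[
S_0(u)\le T_0(u)\le T_0(v)+c\le S_0(v)+c\quad\text{or}\quad
T_0(u)\le S_0(u)\le S_0(v)+c\le T_0(v)+c,
\]
so it holds for both maps of every pair with this profile.

To check the bounds, fix $u\in Y$. If $S(u)=S_0(u)$, then $S'(u)$ is the maximum
and $T'(u)$ is the minimum of $S_0(u)$ and $T_0(u)$, and the bounds follow. If not,
then $S(u)=T_0(u)$ and $T(u)=S_0(u)$. Both values are then at least
$(g_1\vee g_2)(u)$ and at most $(h_1\wedge h_2)(u)$, so the bounds hold for either
order of the two values.
\end{proof}

\subsection{Schur polynomials}
We identify partitions with their Young diagrams. The Schur polynomial
$s_{\mu/\alpha}(z_1,\dots,z_N)$ is the sum of $\prod_u z_{S(u)}$ over all fillings
$S$ of $\mu/\alpha$ by $1,\dots,N$ which increase weakly in rows and strictly in
columns.

\begin{cor}[Lam--Pylyavskyy {\cite[Thm~4.5]{LP07}}]
For all skew shapes $\mu/\alpha$ and $\nu/\beta$, we have:
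\[
s_{(\mu\cap\nu)/(\alpha\cap\beta)}\cdot s_{(\mu\cup\nu)/(\alpha\cup\beta)}
\ \geqslant\ s_{\mu/\alpha}\cdot s_{\nu/\beta}\,.
\]
\end{cor}

\begin{proof}
On $Y=\mu\cup\nu$, impose $S(i,j)\le S(i,j+1)$ and $S(i,j)\le S(i+1,j)-1$ for
adjacent squares. The fillings of $\mu/\alpha$ are the solutions which equal
$-\infty$ on $\alpha$, lie in $[1,N]$ on $\mu/\alpha$, and equal $+\infty$
outside~$\mu$. Describe the fillings of $\nu/\beta$ in the same way. The maxima of
these bounds describe the shape $(\mu\cap\nu)/(\alpha\cap\beta)$, and the minima
describe $(\mu\cup\nu)/(\alpha\cup\beta)$. Now apply Proposition~\ref{p:box}.
\end{proof}

\subsection{The Daykin--Daykin--Paterson inequality}
Fix $y\in X$ and $t\ge0$. Let $\Delta_\qb(k)$ be the part of the sum
$\Omega_\qb(X,t)$ with $S(y)=k$.

\begin{cor}[{\cite[Thm~9.3]{CP23}}]
For all integers $k\ge0$ and $a,b\ge1$, we have:
\[
\Delta_\qb(k+a)\cdot\Delta_\qb(k+b)\ \geqslant\ \Delta_\qb(k)\cdot\Delta_\qb(k+a+b).
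\]
\end{cor}

\begin{proof}
We can assume that $k+a+b\le t$, as otherwise the right side is zero. Let
$S,T\in\PP(X,t)$ satisfy $S(y)=k$ and $T(y)=k+a+b$. Apply Proposition~\ref{p:box}
for order-preserving maps on $X$ to the pairs $(S,T-b)$. Their values at $y$ are
fixed to be $k$ and $k+a$, and elsewhere they lie in $[0,t]$ and $[-b,t-b]$,
respectively. The image has the form $(S',T'-b)$, where $S',T'\in\PP(X,t)$,
$S'(y)=k+a$ and $T'(y)=k+b$. Since $S'+T'=S+T$, this injection preserves the
$\qb$-weight.
\end{proof}

\subsection{The cross-product inequality}
Fix distinct $x,y,z\in X$ and $t\ge0$. Let $\Lambda_\qb(k,\ell)$ be the part of the
sum $\Omega_\qb(X,t)$ with $S(y)-S(x)=k$ and $S(z)-S(y)=\ell$.

\begin{cor}[{\cite[Thm~10.1]{CP23}}]
For all integers $k,\ell\ge0$, we have:
\[
\Lambda_\qb(k,\ell+1)\cdot\Lambda_\qb(k+1,\ell)\ \geqslant\
\Lambda_\qb(k,\ell)\cdot\Lambda_\qb(k+1,\ell+1).
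\]
\end{cor}

\begin{proof}
Let $Y=X\cup\{o\}$, where $o$ is a new element. Impose $R(u)\le R(v)$ for all
$u\prec v$, and $R(o)\le R(u)\le R(o)+t$ for all $u\in X$. The linear map given by
$S(u):=R(u)-R(o)$ is a bijection from the solutions with $R(y)=0$ onto $\PP(X,t)$,
and these solutions take values in $[-t,t]$. The terms of $\Lambda_\qb(k,\ell)$
correspond to the solutions with values $(-k,0,\ell)$ at $(x,y,z)$.

Apply Proposition~\ref{p:box} with the values at $(x,y,z)$ fixed to be
$(-k,0,\ell)$ and $(-k-1,0,\ell+1)$, and with bounds $[-t,t]$ elsewhere. In the
image, these values are $(-k,0,\ell+1)$ and $(-k-1,0,\ell)$. The injection
preserves the sum of the two solutions, and hence the $\qb$-weight.
\end{proof}

\section{Final remarks}\label{s:finrem}

\subsection{}\label{ss:finrem-credit}
Exchanging values between two maps is an old idea, see \cite{DDP84,LP07}. In the
study of random surfaces, Sheffield \cite[\S\S8.1--8.2]{She05} fixes the pointwise
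maximum and minimum of two height functions, and shows that their values can be
exchanged independently on certain clusters. In our setting, the clusters are the
components of the graph which joins $x\prec y$ when the larger value at $x$ exceeds
the smaller value at~$y$. In this language, the proof of Lemma~\ref{l:exchange} says
that $U$ is a union of clusters. What we add is the observation that a single
reference pair supplies a suitable set for all pairs with its profile, so that the
clusters never have to be defined or analyzed.

\subsection{}
Several other ingredients are borrowed. The extension of a $P$-partition by extreme
values is from \cite[\S5]{CP23}, which follows \cite{Fis84}; we use $\pm\infty$ in
place of $0$ and~$t$. The shift by $b$ in Section~\ref{s:other} is from
\cite[\S9]{CP23}. The normalization $R(y)=0$ expresses in coordinates the lattice of
Shepp \cite{She82} used in \cite[\S10]{CP23}.

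Although Theorem~\ref{t:F} is not stated in \cite{CP23}, it also follows by the
method of that paper, because the indicator of $S(x)=i$ is a modular function
of~$S$. In connection with Corollary~\ref{c:defect}, note that Lam and Pylyavskyy
already applied cell transfer to linear extensions in \cite[\S4]{LP08}.

\subsection{}
We bypass the multivariate AD inequality \cite[Thm~6.1]{CP23} and do not reprove it.
That inequality holds on every finite distributive lattice, for all functions
satisfying the AD condition. The argument here uses the fact that each constraint
on a $P$-partition compares only two of its values.

\end{document}
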